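\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\rmU}{\mathrm{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Db}{\overline{\mathsf{D}}}
\renewcommand{\i}{\mathbf{i}}
\renewcommand{\Im}{\operatorname{Im}}
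\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\tr}{tr}

\title{Universality for Quantized Wishart Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Under Howe duality, a monomial in the entries of an $N\times M$ matrix defines a probability measure on signatures. We take the exponents to be independent with a common mean and otherwise arbitrary laws with bounded moments. This is a quantized analogue of a Wishart matrix with independent entries, and in general it has neither unitary invariance nor a known determinantal structure. We show that the quantized Markov--Krein correspondence holds for it down to $N^\tau$ lattice spacings, for every $\tau>0$. We then prove local universality: the signature converges to the discrete sine process at every point of the bulk, and its first rows converge to the Airy point process. The limits hold for a typical fixed monomial, and in particular for the product of all the matrix entries.
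\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an $N\times M$ matrix with independent centered entries of equal variance. Three features of $XX^*$ are known to be insensitive to the laws of the entries, within a symmetry class and under moment assumptions. The spectra of $XX^*$ and of its principal $(N-1)\times(N-1)$ submatrix are tied together by the Markov--Krein correspondence \cite{Bu}. The local statistics in the bulk are those of the Gaussian ensemble \cite{ESYY,TV}. The same is true of the largest eigenvalues \cite{PY}.

Goel and Yao \cite{GY} found the quantized form of the first statement, in which matrices become representations of $\rmU(N)$ and eigenvalues become signatures. Their theorem concerns the unitarily invariant state on a representation, on the global scale. In view of \cite{Bu}, they raise the question of how far invariance can be weakened in the matrix statement. The invariant matrix case was settled in \cite{FH}, and the fluctuations for Wigner matrices were found in \cite{ES}. In this article we remove invariance in the quantized setting and prove analogues of all three statements.

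Let $\cF=\C[x_{ic}:1\le i\le N,\ 1\le c\le M]$. A \emph{table} is an $N\times M$ matrix $T$ of nonnegative integers. Give $\cF$ the inner product in which the monomials
\[|T\rangle=\prod_{i,c}\frac{x_{ic}^{T_{ic}}}{\sqrt{T_{ic}!}}\]
are orthonormal. The group $\rmU(N)\times\rmU(M)$ acts unitarily, and Howe duality \cite{Ho} states that
\[\cF=\bigoplus_\lambda V_N^\lambda\otimes V_M^\lambda,\]
where $\lambda$ runs over partitions with at most $\min(N,M)$ rows. If $\Pi_\lambda$ denotes the projection onto a summand, then
\[\bP_T(\lambda)=\|\Pi_\lambda|T\rangle\|^2\]
is a probability measure. Let $\mu$ be the interlacing signature obtained by decomposing further under $\rmU(N-1)$. Our main result is the following; the precise statements are in Section \ref{sec:main}.

\begin{theorem}\label{thm:intro}
Let the entries of $T$ be independent, with a common mean $\sigma>0$ and uniformly bounded moments of each order. Let $M=\lfloor\gamma N\rfloor$ with $\gamma\ge1$, and let $N\to\infty$. Then the following hold under $\bP_T$, in probability with respect to $T$.
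\begin{enumerate}[(1)]
\item The pair $(\lambda,\mu)$ obeys the quantized Markov--Krein correspondence down to $N^\tau$ lattice spacings, for every $\tau>0$.
\item Near every point of the bulk, $\{\lambda_j-j\}$ converges to the discrete sine process.
\item On the scale $N^{1/3}$, the first rows of $\lambda$ converge to the Airy point process. In particular, $\lambda_1$ has GUE Tracy--Widom fluctuations.
\end{enumerate}
The limit shape and all scaling constants depend only on $\sigma$ and $\gamma$.
\end{theorem}

Geometric entries play the role of Gaussian ones. If they have parameter $q=\sigma/(1+\sigma)$, the average of $|T\rangle\langle T|$ is the invariant operator $(1-q)^{NM}q^{\deg}$. Hence
\begin{equation}\label{eq:meixner}
\E\,\bP_T(\lambda)=(1-q)^{NM}q^{|\lambda|}\dim V_N^\lambda\dim V_M^\lambda .
\end{equation}
This is the Meixner ensemble of Johansson \cite{Jo}. To our knowledge, earlier local limit theorems for Howe duality and its skew version, such as \cite{Jo,BNNS}, concern Schur measures and start from determinantal formulas. For general entries we know no such formula. The Schur generating functions used in \cite{BuG,GY} do not determine the law of $(\lambda,\mu)$ either, since $\mu$ given $\lambda$ need not follow the branching probabilities.

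The measure \eqref{eq:meixner} is also the law of the RSK shape of a geometric table, and RSK arises from a quantum deformation of $\cF$ in the crystal limit \cite{LT}. Theorem \ref{thm:intro} can thus be read as the undeformed counterpart of the universality conjecture for last passage percolation. It makes no claim about that conjecture. For non-geometric entries the two models have different laws.

Our main tool is the resolvent of the Perelomov--Popov matrix \cite{PP}, whose interpretation as a quantum random matrix goes back to Biane \cite{Bi}; see also \cite{BuG,CNS}. We borrow the outline of the proof from random matrix theory \cite{EY,TV}: a local law is followed by a Lindeberg replacement. The difficulty is that the matrix entries do not commute and the state is not a trace. Two facts overcome this. First, the diagonal entries of the resolvent are explicit functions of interlacing signatures, so the local law is a statement about ordinary random variables. Second, the commutators with a single creation or annihilation operator close on four resolvent entries, each of which moves $\lambda$ by at most one box. In the bulk we finish with Aggarwal's theorem on lozenge tilings \cite{Ag}, which builds on \cite{GP}.

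Section \ref{sec:main} states the results. Section \ref{sec:res} collects resolvent identities and proves a concentration estimate. Section \ref{sec:local} proves the local correspondence, and Section \ref{sec:replace} develops the replacement argument. Section \ref{sec:univ} deduces the edge and bulk limits. Appendix \ref{sec:example} works out the table of all ones.

\section{Main Results and Random Matrix Analogues}\label{sec:main}

\subsection{The Local Quantized Markov--Krein Correspondence}
Fix $\sigma>0$, $\gamma\ge1$ and constants $C_1,C_2,\ldots$.

\begin{definition}
A random table is \textbf{admissible} if $|M-\gamma N|\le3\gamma N^{1/4}$ and its entries are independent, with $\E T_{ic}=\sigma$ and $\E T_{ic}^p\le C_p$ for all $p$. We take the $C_p$ large enough to allow geometric entries. For $\tau\in(0,1)$, a table is \textbf{$\tau$-admissible} if it is obtained from an admissible one by freezing at most one entry at a deterministic value at most $B:=N^{\tau/50}$.
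\end{definition}

Frozen entries are needed only in the proofs. We say that a vector has \emph{type} $\lambda$ for $\rmU(n)$ if it lies in the $V_n^\lambda$-isotypic component. Let $\mu$ and $\nu$ denote the types for $\rmU(N-1)$ and $\rmU(M-1)$ in $\cF$. The projections onto the types $\lambda,\mu,\nu$ commute, so $\bP_T$ extends to a joint law. We have $\mu\prec\lambda$, meaning $\lambda_1\ge\mu_1\ge\lambda_2\ge\cdots$, and $\nu\prec\lambda$.

We write $\P$ and $\E$ for the joint law of $T$ and the signatures, and $\bP_T(F)$ for the mean of a function $F$ under $\bP_T$. An event holds \emph{with overwhelming probability} if, for each $D$, it fails with probability at most $N^{-D}$ for large $N$, uniformly over the tables considered.

Define
\begin{equation}\label{eq:tg}
t(z)=-1+\prod_{j=1}^N\frac{z-\lambda_j+j}{z-\lambda_j+j-1},\qquad
g(z)=\frac{\prod_{j=1}^{N-1}(z-\mu_j+j)}{\prod_{j=1}^{N}(z-\lambda_j+j-1)}.
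\end{equation}
Up to a shift of $u$, the function $t(Nu)$ is the $R$-function of \cite{GY} for the counting measure of $\lambda$, with each atom spread over an interval of length $1/N$. Likewise $Ng(Nu)$ is the $R$-function of the rectangular Young diagram of $(\lambda,\mu)$. The quantized Markov--Krein correspondence is the equality of these two functions.

To describe the limit, put $u_\pm=\sigma(1+\gamma)\pm2\sqrt{\gamma\sigma(1+\sigma)}$ and
\[\Delta(u)=(u-u_-)(u-u_+),\qquad R(u)=\frac{2}{u-\sigma(\gamma-1)+\sqrt{\Delta(u)}},\]
where $\sqrt{\Delta(u)}\sim u$ at infinity.

\begin{theorem}\label{thm:local}
Fix $\tau\in(0,1)$ and $A>0$, and let $T$ be $\tau$-admissible. With overwhelming probability,
\[|t(Nu)-R(u)|+|Ng(Nu)-R(u)|\le N^{-\tau/5}\]
for all $u$ in $\cD=\{|\Re u|\le A,\ N^{\tau-1}\le\Im u\le A\}$.
\end{theorem}

\subsection{Bulk and Edge Universality}
For $\xi\in(u_-,u_+)$, let
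\[\rho(\xi)=-\frac1\pi\arg\bigl(1+R(\xi+\i0)\bigr)=\frac1\pi\arccos\frac{(1+2\sigma)\xi+\sigma(1+\gamma)}{2\sqrt{\sigma(1+\sigma)(\xi+1)(\xi+\gamma)}}.\]

\begin{theorem}\label{thm:bulk}
Let $T$ be admissible with $M=\lfloor\gamma N\rfloor$, and let $x_N$ be integers with $x_N/N\to\xi\in(u_-,u_+)$. For every finite $Y\subset\Z$,
\[\bP_T\bigl(x_N+Y\subset\{\lambda_j-j\}_{j\ge1}\bigr)\longrightarrow\det\left[\frac{\sin(\pi\rho(\xi)(y-y'))}{\pi(y-y')}\right]_{y,y'\in Y}\]
in probability. The diagonal entries of the matrix are $\rho(\xi)$.
\end{theorem}

Let $\mathfrak a_1>\mathfrak a_2>\cdots$ be the Airy point process, and put
\[\varsigma=\bigl(\sigma(1+\sigma)/\gamma\bigr)^{1/6}\bigl((u_++1)(u_++\gamma)\bigr)^{1/3}.\]

\begin{theorem}\label{thm:edge}
Let $T$ be admissible with $M=\lfloor\gamma N\rfloor$. For all $y_1,\ldots,y_r\in\R$,
\[\bP_T\bigl(\lambda_j\le u_+N+\varsigma y_jN^{1/3}\text{ for }j\le r\bigr)\longrightarrow\operatorname{Prob}(\mathfrak a_j\le y_j\text{ for }j\le r)\]
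in probability.
\end{theorem}

Both limits also hold after averaging over $T$, by bounded convergence.

\subsection{The Random Matrix Analogue}
Let $a_{ic}=\partial/\partial x_{ic}$. Its adjoint $a_{ic}^*$ is multiplication by $x_{ic}$. The generators of $\rmU(N)$ on $\cF$ are $E_{ij}=\sum_ca_{ic}^*a_{jc}$. With $X=(a_{ic})$, we have
\[(E_{ji})_{i,j=1}^N=XX^*-M.\]
In the state $\E\langle T|\cdot|T\rangle$ the entries of $X$ are independent and centered, and $a_{ic}^*a_{ic}$ has mean $\sigma$. Thus $XX^*$ is a Wishart matrix with operator entries, and $\lambda$ takes the place of its spectrum. The assumption of equal means corresponds to equal variances.

\section{Resolvents and Interlacing Signatures}\label{sec:res}

For a partition $\lambda$ with at most $n$ rows and for $\mu\prec\lambda$, set
\[K_\lambda(z)=\frac1{z+n}\prod_{j=1}^n\frac{z-\lambda_j+j}{z-\lambda_j+j-1},\qquad U_{\lambda/\mu}(z)=\prod_{j\ge1}\frac{z-\lambda_j+j}{z-\mu_j+j}.\]
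The function $K_\lambda$ does not depend on $n$; it is the Cauchy transform of Kerov's transition measure. We have
\begin{equation}\label{eq:KU}
K_\lambda(z)/K_\mu(z)=U_{\lambda/\mu}(z)/U_{\lambda/\mu}(z-1).
\end{equation}
We also use the height function $H_\lambda(y)=\#\{j\ge1:\lambda_j-j\ge y\}$. Throughout, $\eta=\Im z$, and $C,c$ are positive constants independent of $N$.

\subsection{Two Lemmas}
Let $V$ be a polynomial representation of $\rmU(n)$ with generators $E_{ij}$. On $V\otimes\C^n$ define
\[\Omega=\sum_{i,j}E_{ji}\otimes e_{ij},\qquad G(z)=(z-\Omega)^{-1}.\]
We view these as $n\times n$ matrices of operators on $V$, and write $\tr G=\sum_iG_{ii}$ and $G^{\mathsf t}=\sum G_{ij}\otimes e_{ji}$. The operator $\Omega$ is self-adjoint and commutes with $\rmU(n)$. By the formula for the quadratic Casimir, it acts on the summand $V_n^{\lambda+e_j}$ of $V_n^\lambda\otimes\C^n$ by $\lambda_j-j+1$, the content of the added box.

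The following identities are classical in substance; see \cite{PP,Mo}. We include proofs to fix the shifts.

\begin{lemma}\label{lem:id}
Let $z\notin\R$.
\begin{enumerate}[(a)]
\item On $V=V_n^\lambda$ we have $\tr G(z)=(z+n)K_\lambda(z)-1$.
\item On vectors of $V_n^\lambda$ of type $\mu$ for $\rmU(n-1)$, we have $G_{nn}(z)=K_\lambda(z)/U_{\lambda/\mu}(z)$.
\item On $V=V_n^\lambda$ we have $\|G(z)^{\mathsf t}\|\le|1+\tr G(z)|/|\eta|$.
\item Let $V=V_n^\mu$, and let $\bb$ be the column vector of the operators $\partial/\partial y_c$ on $\C[y_1,\ldots,y_n]$. On the summand $V_n^\lambda$ of $V\otimes\C[y_1,\ldots,y_n]$,
\[1-\bb^*G(z+1)\bb=U_{\lambda/\mu}(z).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $\tr G$ commutes with $\rmU(n)$, so it is a scalar. Put $x_j=\lambda_j-j+1$. Taking the full trace and using Weyl's dimension formula gives
\[\tr G=\sum_j\frac1{z-x_j}\prod_{k\ne j}\Bigl(1+\frac1{x_j-x_k}\Bigr)=\prod_j\Bigl(1+\frac1{z-x_j}\Bigr)-1.\]

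(b) Consider the multiplicity space of $V_{n-1}^\mu$ in $V_n^\lambda\otimes\C^n$. By the branching rule, the eigenvalues of $\Omega$ on it are $\lambda_j-j+1$ for $j\in J=\{1\}\cup\{2\le j\le n:\lambda_j<\mu_{j-1}\}$, and they are simple. The space is the sum of a line coming from $V_n^\lambda\otimes e_n$ and a hyperplane coming from $V_n^\lambda\otimes\C^{n-1}$. The compression of $\Omega$ to the hyperplane is the matrix $\Omega$ for $\rmU(n-1)$. Its eigenvalues are $\mu_{j-1}-j+1$ for $j\in J\setminus\{1\}$. By Cramer's rule, $G_{nn}$ is the ratio of the two characteristic polynomials. This is the stated formula, in which the factors with $j\notin J$ cancel.

(c) Invariance of $G$ gives $[E_{ij},G_{kl}]=G_{ki}\delta_{jl}-\delta_{ki}G_{jl}$. Set $l=j$, sum over $j$, and use $G\Omega=zG-1$. The result is $(z+n-\Omega^{\mathsf t})G^{\mathsf t}=1+\tr G$, and $\Omega^{\mathsf t}$ is self-adjoint.

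(d) The case $\lambda=\mu$ is trivial. Otherwise let $m=|\lambda|-|\mu|$, and let $S^m$ denote the polynomials of degree $m$. The map $\bb:V\otimes S^m\to V\otimes S^{m-1}\otimes\C^n$ is equivariant. By Pieri's rule, the multiplicity space of $V_n^\lambda$ in the source is a line. On the multiplicity space in the target, $\Omega$ has the simple eigenvalues $\mu_j-j+1$, for the $j$ with $\mu_j<\lambda_j$. The operator $\Omega+\bb\bb^*-1$ is the matrix $\Omega$ of the representation $V\otimes S^{m-1}$, so its eigenvalues there are $\lambda_j-j$ for the same $j$. Since $\bb\bb^*$ has rank at most one on this space, the left side of (d) equals $\det(z+1-\Omega-\bb\bb^*)/\det(z+1-\Omega)$.
\end{proof}

For the action of $\rmU(N)$ on $\cF$, parts (a) and (b) say that $\tr G=t$ and $G_{NN}=g$. We also put
\[s(z)=(z+M)K_\lambda(z)-1,\qquad v(z)=1/U_{\lambda/\nu}(z).\]
Thus $s$ is the trace of the resolvent for $\rmU(M)$.

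\begin{lemma}\label{lem:slow}
Let $\chi$ be the indicator of $\bigcup_{j\le n}[\lambda_j-j,\lambda_j-j+1]$, and let $\chi'=H_\lambda-H_\mu$. Then
\[(z+n)K_\lambda(z)=\exp\int\frac{\chi(y)\,dy}{z-y},\qquad \frac1{U_{\lambda/\mu}(z)}=\exp\int\frac{\chi'(y)\,dy}{z-y}.\]
For large $\eta$, moving $z$ by $O(1)$ multiplies either function by $1+O(1/\eta)$.
\end{lemma}

\begin{proof}
The function $\chi'$ is the indicator of the disjoint union of the intervals $(\mu_j-j,\lambda_j-j]$, so both formulas follow by integration. Both logarithmic derivatives are bounded by $\int|z-y|^{-2}dy=\pi/\eta$.
\end{proof}

In particular, the principal arguments of these functions are $-\pi$ times the Poisson integrals of $\chi$ and $\chi'$. We will also use the elementary inequality
\begin{equation}\label{eq:dyadic}
\frac1{|x+\i\eta-y|}\le-C\sum_{k\ge0}\Im\frac1{x+\i2^k\eta-y}\qquad(x,y\in\R,\ \eta>0).
\end{equation}

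\subsection{Concentration of a Quadratic Form}
The next result replaces the large deviation bound for quadratic forms in the proof of the local Marchenko--Pastur law. The use of row, column and transposed norms follows the operator Khintchine inequalities of \cite{HP,Bz}.

\begin{proposition}\label{prop:conc}
Let $T$ be $\tau$-admissible. With overwhelming probability, for all $z\in N\cD$,
\begin{align}
|U_{\lambda/\mu}(z)-1+\sigma s(z)|&\le CN^{-0.46\tau}(1+|s(z)|),\label{eq:row}\\
|U_{\lambda/\nu}(z)-1+\sigma t(z)|&\le CN^{-0.46\tau}(1+|t(z)|).\label{eq:col}
\end{align}
\end{proposition}

\begin{proof}
We prove \eqref{eq:row}; exchanging rows and columns gives \eqref{eq:col}. Write $\cF=\cF'\otimes\cF''$, where $\cF''$ carries the variables of row $N$. By Howe duality, $\mu$ is also the type of $\cF'$ for $\rmU(M)$. In this proof $G$ is the $M\times M$ resolvent on the part of $\cF'$ of type $\mu$, and $s_\mu=\tr G$. Let $b_c=a_{Nc}$. By Lemma \ref{lem:id}(d),
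\[Z=\sum_{c,d}G_{cd}(z)\otimes(b_c^*b_d-\sigma\delta_{cd})\]
acts on vectors of type $\lambda$ as the scalar $1-U_{\lambda/\mu}(z-1)-\sigma s_\mu(z)$. Let $\omega$ be the averaged state of row $N$. For $\eta\ge1$ put $\Psi=(1+|s_\mu(z)|)\eta^{-1/2}$. We claim that for each $p$,
\begin{equation}\label{eq:moment}
\bigl\|(\mathrm{id}\otimes\omega)\bigl((Z^*Z)^p\bigr)\bigr\|\le C(p)(B\Psi)^{2p}.
\end{equation}

Assume this. Row $N$ is independent of the other rows, so $\E[|Z|^{2p}\mid\mu]$ obeys the same bound. By Markov's inequality and a union bound, with overwhelming probability $|Z|\le N^{\tau/25}\Psi$ at all points of $\Z+\i\Z$ within distance $1$ of $N\cD$. By \eqref{eq:KU} and Lemma \ref{lem:slow}, $1+s_\mu=(1+s)(1+O(1/\eta))$. The same lemma lets us pass from $z-1$ to $z$, and from lattice points to all of $N\cD$. This gives \eqref{eq:row}.

To prove \eqref{eq:moment}, put $m_c=\E T_{Nc}$ and write $Z=Z_0+Z_1+Z_2$, where
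\[Z_0=\sum_c(m_c-\sigma)G_{cc},\quad Z_1=\sum_cG_{cc}\otimes(b_c^*b_c-m_c),\quad Z_2=\sum_{c\ne d}G_{cd}\otimes b_c^*b_d.\]
The adjoints have the same form with $\bar z$ in place of $z$. At most one $m_c$ differs from $\sigma$, so $\|Z_0\|\le CB\Psi$.

Consider a product of $2p$ such factors. It contains an ordered list of \emph{letters} $b_c$, $b_c^*$ or $b_c^*b_c-m_c$, each with its own summation index and each of mean zero. For a set $Q$ of letters, define the cumulant $\kappa_Q(c)$ by the usual moment-cumulant relation, giving all letters the index $c$ and always multiplying them in their original order. Letters with different indices commute and are independent. Therefore $\omega$ of the whole word is $\sum_\pi\prod_{Q\in\pi}\kappa_Q(c_Q)$, summed over the set partitions $\pi$ of the letters such that the index has a constant value $c_Q$ on each block $Q$. Singletons contribute zero. Also $|\kappa_Q(c)|\le C(p)B^{d/2}$, where $d$ is the total degree of $Q$ in $b,b^*$.

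Fix $\pi$ without singletons and sum freely over the indices $c_Q$. We may assume that no block contains both letters of one factor $Z_2$, since such terms vanish. Attach a tensor factor $\C^M$ to each block. Reading from right to left, the first letter of the block creates $e_c$, each intermediate letter applies $e_ce_c^*$, and the last letter applies $e_c^*$. The weight $\kappa_Q$ is inserted as a diagonal matrix on this tensor factor. The sum then becomes a composition of the weights, the factors $Z_0$, and operators
\[\sum_cG_{cc}\otimes\zeta_c\quad\text{or}\quad\sum_{c\ne d}G_{cd}\otimes\zeta_c\otimes\zeta'_d,\]
tensored with identities. Here each of $\zeta_c$ and $\zeta'_c$ is one of $e_c$, $e_c^*$, $e_ce_c^*$.

We have $e_ce_c^*=J^*(1\otimes e_c)$ for the isometry $J:e_c\mapsto e_c\otimes e_c$, so the third choice reduces to the first. Each remaining operator has norm at most twice the largest of
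\[\Bigl\|\sum_{c,d}G_{cd}^*G_{cd}\Bigr\|^{1/2},\qquad\Bigl\|\sum_{c,d}G_{cd}G_{cd}^*\Bigr\|^{1/2},\qquad\|G\|,\qquad\|G^{\mathsf t}\|.\]
The first two equal $(|\Im s_\mu|/\eta)^{1/2}$, because $G^*G=GG^*=-\Im G/\eta$. The third is at most $1/\eta$. The fourth is at most $|1+s_\mu|/\eta$ by Lemma \ref{lem:id}(c). All four are at most $\Psi$. Each factor $Z_1$ or $Z_2$ has degree two, so the weights cost at most $B$ per factor, up to a constant. This proves \eqref{eq:moment}.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

We will also prove that, with overwhelming probability,
\begin{equation}\label{eq:v}
|v(z)|\le C\quad\text{for all }z\in N\cD.
\end{equation}
We may assume that $A$ is large. Put $\delta=N^{-0.45\tau}$.

The function $R(u)$ is a root of
\[P_u(t)=\sigma(u+\gamma)t^2-(u-\sigma(\gamma-1))t+1,\]
whose discriminant is $\Delta(u)$. The denominator of $R$ could vanish only at $u=-\gamma$. It is negative there, because $u_-+\gamma=(\sqrt{\gamma(1+\sigma)}-\sqrt\sigma)^2>0$. Hence $R$ is bounded and continuous on the closed upper half-plane. Since $P_u(1/\sigma)=\gamma(1+\sigma)/\sigma\neq0$, the quantity $|1-\sigma R|$ is bounded below on $\cD$, uniformly in $N$. Let $\Gamma=1+\sup|R|$.

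\subsection{The Self-Consistent Equation}
For each $i$, let $\mu^{(i)}$ be the type for the copy of $\rmU(N-1)$ that fixes $e_i$. These types do not commute with each other, but each has a joint law with $\lambda$. Lemma \ref{lem:id} gives $G_{ii}=K_\lambda/U_{\lambda/\mu^{(i)}}$. Since $\sum_iG_{ii}=t$ as operators,
\begin{equation}\label{eq:avg}
\sum_i\E[G_{ii}(z)\mid\lambda]=t(z).
\end{equation}
Call $\lambda$ \emph{good} if, for every $i$, the conditional probability given $\lambda$ that \eqref{eq:row} fails for $\mu^{(i)}$ somewhere in $N\cD$ is at most $N^{-2}$. By Proposition \ref{prop:conc} with permuted rows, and Markov's inequality, $\lambda$ is good with overwhelming probability.

Fix a good $\lambda$ and $z=Nu=x+\i\eta$ with $u\in\cD$. Suppose that $|t|\le\Gamma$ on the vertical ray from $z$ upward. Each $G_{ii}$ is the Cauchy transform of a probability measure, and $|t|\le N/\Im z$ everywhere. So \eqref{eq:dyadic} and \eqref{eq:avg} give
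\[\sum_i\E\bigl[|G_{ii}(z)|\bigm|\lambda\bigr]\le C\sum_{k\ge0}|t(x+\i2^k\eta)|\le C\log N.\]
Again by \eqref{eq:avg},
\[\mathcal E:=(1-\sigma s)t-NK_\lambda=\sum_i\E\bigl[(1-\sigma s-U_{\lambda/\mu^{(i)}})G_{ii}\bigm|\lambda\bigr].\]
When \eqref{eq:row} fails, the quantity in the expectation is still at most $C(1+|s|)$, because $|G_{ii}|\le1$ and $|K_\lambda|\le|1+s|$. Therefore
\begin{equation}\label{eq:E}
|\mathcal E|\le CN^{-0.46\tau}\log N\,(1+|s|).
\end{equation}
Now $(u+1)NK_\lambda=1+t$ and $(u+1)(1+s)=(u+M/N)(1+t)$. It follows that $|u+1|(1+|s|)\le C$, and that $(u+1)\mathcal E=-P_u(t)+O(N^{-3/4})$. For large $N$ we obtain
\begin{equation}\label{eq:quad}
|P_u(t)|\le\delta.
\end{equation}

\subsection{Stability}
Let $\Lambda=t(Nu)-R(u)$ and $A'=\sigma(2A+\gamma)$, so that $\sigma|u+\gamma|\le A'$ on $\cD$. We have
\[P_u(t)=\Lambda\bigl(\sigma(u+\gamma)\Lambda-\sqrt{\Delta(u)}\bigr).\]
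Move $u$ down a vertical line from $\Im u=A$, for as long as $|t|\le\Gamma$. Along the way \eqref{eq:quad} holds and $|\Delta|$ decreases. At the start, $|\Lambda|=O(1/A)$ and $|\Delta|^{1/2}\ge A$, so $|\Lambda|<|\Delta|^{1/2}/(2A')$.

While $|\Delta|>4A'\delta$, the equality $|\Lambda|=|\Delta|^{1/2}/(2A')$ would contradict \eqref{eq:quad}. The strict inequality therefore persists, and $|\Lambda|\le2\delta/|\Delta|^{1/2}\le C\sqrt\delta$. Once $|\Delta|\le4A'\delta$, the point $u$ is close to $u_+$ or $u_-$. Then $|u+\gamma|\ge c$, and \eqref{eq:quad} gives $|\Lambda|\le C\sqrt\delta$ directly. In both cases $|t|<\Gamma$, so the descent never stops. We conclude that $|t-R|\le C\sqrt\delta$ and that \eqref{eq:E} holds on all of $\cD$.

Next, $|1-\sigma s|\ge c(1+|s|)$ on $\cD$. Indeed, suppose that $|1-\sigma s|\le\epsilon(1+|s|)$ for a small constant $\epsilon$. Then $s=1/\sigma+O(\epsilon)$, and \eqref{eq:E} gives $NK_\lambda=O(\epsilon)$. Hence $t=s-(M-N)K_\lambda=1/\sigma+O(\epsilon)$. This contradicts the lower bound on $|1-\sigma R|$.

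On the event \eqref{eq:row} we now have $U_{\lambda/\mu}=(1-\sigma s)(1+O(\delta))$, so
\[Ng=\frac{NK_\lambda}{U_{\lambda/\mu}}=\Bigl(t-\frac{\mathcal E}{1-\sigma s}\Bigr)(1+O(\delta))=t+O(\delta).\]
Since $\sqrt\delta=o(N^{-\tau/5})$, the theorem follows. Finally, \eqref{eq:col} gives $1/v=1-\sigma R+o(1)$, which proves \eqref{eq:v}. \qed

\section{Replacing the Entries of the Table}\label{sec:replace}

A function $F$ of $\lambda$ is identified with the operator $\sum_\lambda F(\lambda)\Pi_\lambda$. Fix an entry $(i,c)$ and write $a=a_{ic}$. For an operator $X$ on $\cF$, define
\[\D X=[a,X],\qquad\Db X=[X,a^*],\qquad\cL X=\D\Db X,\qquad\|X\|_T=\bigl(\E\|X|T\rangle\|^2\bigr)^{1/2}.\]
We first bound $\cL F$ and $\cL^2F$. We then show that these bounds control the dependence of $\bP_T(F)$ on $T_{ic}$.

\subsection{Commutator Estimates}
Let $\cN_F$ be the set of $\lambda$ such that $F$ is not constant on the partitions reachable from $\lambda$ by at most four additions or removals of a box.

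\begin{proposition}\label{prop:comm}
Fix $r$, $A$, $\tau$ and $D$. Let $F=f(H_\lambda(x_1),\ldots,H_\lambda(x_r))$, where $|f|\le1$ and the $x_j$ are integers with $|x_j|\le AN$. For $\tau$-admissible $T$, large $N$ and $k=1,2$,
\[\|\cL^kF\|_T\le N^{5\tau-k}\,\P(\lambda\in\cN_F)^{1/2}+N^{-D}.\]
\end{proposition}

\begin{proof}
Permutations of rows and columns commute with $\Pi_\lambda$, so we may take $(i,c)=(N,M)$.

\emph{Step 1: a closed system.} The operator $a$ preserves $\mu$ and $\nu$, and by Pieri's rule it removes one box from $\lambda$. Write $a=\sum_{x\in\Z}a_x$, where $a_x$ is the part that removes a box of content $x$. Such a removal lowers $H_\lambda(x)$ by one and leaves the heights at the other integers unchanged. Hence
\begin{equation}\label{eq:DH}
\D H_\lambda(x)=a_x,\qquad\Db H_\lambda(x)=a_x^*.
\end{equation}

Let $\Omega$ and $G$ be the $N\times N$ matrices on $\cF$, and let $\ba$ be the column vector $(a_{iM})_{i\le N}$. The map $\ba:\cF\to\cF\otimes\C^N$ commutes with $\rmU(N)$. On its image, $\Omega$ therefore reads off the content of the removed box, and
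\[S(z):=e_N^*G(z)\ba=\sum_x\frac{a_x}{z-x},\qquad\bar S(z):=\ba^*G(z)e_N=\sum_x\frac{a_x^*}{z-x}.\]
We have $\Omega=\Omega'+\ba\ba^*-1$, where $\Omega'$ is built from the first $M-1$ columns. The resolvent identity and Lemma \ref{lem:id}(d) give
\[1+\ba^*G(z)\ba=\bigl(1-\ba^*(z+1-\Omega')^{-1}\ba\bigr)^{-1}=v(z).\]
Also $\D\Omega=\ba e_N^*$ and $\Db\Omega=e_N\ba^*$, while $\D\ba^*=e_N^*$, $\Db\ba=e_N$, $\D\ba=0$ and $\Db\ba^*=0$. Using $\D G=G(\D\Omega)G$ and the same rule for $\Db$, we find
\begin{equation}\label{eq:closed}
\begin{aligned}
\D g&=Sg,&\quad\D S&=S^2,&\quad\D\bar S&=vg,&\quad\D v&=vS,\\
\Db g&=g\bar S,&\quad\Db S&=gv,&\quad\Db\bar S&=\bar S^2,&\quad\Db v&=\bar Sv.
\end{aligned}
\end{equation}
Give $v$ weight $0$, give $S$ and $\bar S$ weight $1$, and give $g$ weight $2$. By \eqref{eq:DH} and \eqref{eq:closed}, any $m$-fold derivative of $H_\lambda(x)$ by $\D$ and $\Db$ is the integral over $|z-x|=1/2$ of a fixed noncommutative polynomial in these four operators. Every monomial of that polynomial has $m$ factors and weight $m$.

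\emph{Step 2: bounds on a stable subspace.} Define
\[W(\lambda,\mu,\nu)=\frac{|\lambda|-|\nu|}N+\max_{j\le r}\ \sup_{\eta\ge1}\bigl(N|g(x_j+\i\eta)|+|v(x_j+\i\eta)|\bigr)\ge1.\]
The functions $g$ and $v-1$ are Cauchy transforms of positive measures, of masses $1$ and $|\lambda|-|\nu|$. The second mass is the sum of column $M$ of $T$, which is at most $N^{1+\tau}$ with overwhelming probability. This bounds the supremum over $\eta\ge AN$. Theorem \ref{thm:local} and \eqref{eq:v} handle $N^\tau\le\eta\le AN$. For smaller $\eta$, we use that $\eta|g|$ and $\eta|v|$ increase with $\eta$. Altogether $W\le C_*N^\tau$ with overwhelming probability, for a constant $C_*$.

Changing $\lambda$ by one box, with $\mu$ and $\nu$ fixed, multiplies $g$ and $v$ by factors of the form $(z-y)/(z-y\pm1)$ with $y$ real. So it multiplies $W$ by at most $3$. Let $\cG_m$ be the span of the vectors of types $(\lambda,\mu,\nu)$ with $W\le3^mC_*N^\tau$. Then $g$ and $v$ preserve $\cG_m$, and $S$ and $\bar S$ map it into $\cG_{m+1}$.

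Let $|z-x_j|=1/2$. Since $\Omega$ has integer spectrum, \eqref{eq:dyadic} gives
\[|G(z)|\le-C\sum_{l\ge0}\Im G(x_j+\i2^l).\]
Use the definition of $W$ for $2^l\le N$, and the total masses for $2^l>N$. As quadratic forms on $\cG_m$ with $m\le4$,
\[e_N^*|G(z)|e_N\le CN^{\tau-1}\log N,\qquad\ba^*|G(z)|\ba\le CN^\tau\log N.\]
By the Cauchy--Schwarz inequality,
\[|\langle\phi',S\phi\rangle|^2\le\langle\phi',e_N^*|G|e_N\phi'\rangle\,\langle\phi,\ba^*|G|\ba\,\phi\rangle,\]
and similarly for $\bar S$, $g$ and $v-1$. Hence on $\cG_3$, each of the four operators has norm at most $CN^{\tau-w/2}\log N$, where $w$ is its weight.

\emph{Step 3: functions of the heights.} Let $\Xi=\sum_j\theta_jH_\lambda(x_j)$ with real $\theta_j$, $|\theta_j|\le2\pi$. Duhamel's formula reads
\[\D e^{\i\Xi}=\i\int_0^1e^{\i\alpha\Xi}(\D\Xi)e^{\i(1-\alpha)\Xi}\,d\alpha,\]
and the same holds for $\Db$. The unitaries $e^{\i\alpha\Xi}$ preserve each $\cG_m$. Applying the formula $2k$ times and using Steps 1 and 2, we see that $\cL^ke^{\i\Xi}$ has norm at most $C(N^\tau\log N)^4N^{-k}$ on $\cG_0$.

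Decompose $\phi\in\cG_0$ as $\sum_h\phi_h$, according to the vector $h\in\Z^r$ of heights. The vector $(\cL^kF)\phi_h$ depends only on the values of $f$ on $h+[-4,4]^r$. On this cube $f$ agrees with a trigonometric polynomial with $9^r$ terms and coefficients bounded by $1$. The heights occurring in $(\cL^kF)\phi_h$ also lie in the cube. So each of these vectors is orthogonal to all but a bounded number of the others. It follows that $\cL^kF$ has norm at most $N^{5\tau-k}$ on $\cG_0$ for large $N$.

Finally, $\cL^kF$ annihilates vectors of type $\lambda\notin\cN_F$, because $\cL$ annihilates constants. Apply the bound just proved to the part of $|T\rangle$ in $\cG_0$ with $\lambda\in\cN_F$. On the part of $|T\rangle$ orthogonal to $\cG_0$, use the trivial bound $C(1+\sum T_{ic})^2$ for the norm of $\cL^kF$. This part contributes at most $N^{-D}$ to $\|\cL^kF\|_T$, by the Cauchy--Schwarz inequality and the estimate for $W$.
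\end{proof}

\subsection{The Replacement Lemma}

\begin{lemma}\label{lem:replace}
Let $T$ be admissible and let $I$ be a set of entries. Let $T'$ be obtained from $T$ by replacing the entries in $I$ with independent geometric variables of mean $\sigma$. Suppose that $|F|\le1$, and that
\[\|\cL^kF\|_{\widetilde T}\le\Theta N^{-k}\qquad(k=1,2)\]
for all entries $(i,c)$ and all $\tau$-admissible $N\times M$ tables $\widetilde T$. Then for large $N$,
\[\E\bigl|\bP_T(F)-\E[\bP_{T'}(F)\mid T]\bigr|\le CB^3\Theta\,|I|^{1/2}/N+N^{-1}.\]
\end{lemma}

\begin{proof}
Fix all entries except $(i,c)$, and let $T^n$ be the table with that entry equal to $n$. Put $\varphi(n)=\bP_{T^n}(F)$. Since $\cL X=aXa^*-aa^*X-Xa^*a+a^*Xa$, we have
\[\langle T^n|\cL^kF|T^n\rangle=\mathsf L^k\varphi(n),\qquad\mathsf L\varphi(n):=(n+1)\varphi(n+1)-(2n+1)\varphi(n)+n\varphi(n-1).\]
Summation gives $(n+1)(\varphi(n+1)-\varphi(n))=\sum_{m\le n}\mathsf L\varphi(m)$. Hence, for any function $\varphi$,
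\begin{equation}\label{eq:taylor1}
|\varphi(n)-\varphi(0)|\le n\max_{m<n}|\mathsf L\varphi(m)|.
\end{equation}
The operator $\mathsf L$ sends the function $n$ to $1$. Apply \eqref{eq:taylor1} first to $\varphi(n)-n\mathsf L\varphi(0)$ and then to $\mathsf L\varphi$. This gives
\begin{equation}\label{eq:taylor2}
|\varphi(n)-\varphi(0)-n\mathsf L\varphi(0)|\le n^2\max_{m<n}|\mathsf L^2\varphi(m)|.
\end{equation}

Now let the other entries be those of any admissible table. For $n\le B$, the right sides of \eqref{eq:taylor1} and \eqref{eq:taylor2} have $L^2$ norms at most $CB^2\Theta/N$ and $CB^3\Theta/N^2$. Values of the entry above $B$ contribute $O(N^{-10})$, by the moment bounds together with $|\varphi|\le1$ and $|\mathsf L\varphi(0)|\le2$.

Let $\E_I$ denote averaging over the entries in $I$. The Efron--Stein inequality and \eqref{eq:taylor1} give
\[\E|\bP_T(F)-\E_I\bP_T(F)|\le C|I|^{1/2}B^2\Theta/N+O(N^{-2}).\]
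Next replace the entries in $I$ one at a time. All intermediate tables are admissible. The term $\varphi(0)+n\mathsf L\varphi(0)$ has the same average for the old entry and the new one, since their means agree. So \eqref{eq:taylor2} gives
\[\E|\E_I\bP_T(F)-\E_I\bP_{T'}(F)|\le C|I|B^3\Theta/N^2+O(N^{-2}).\]
Add the two bounds and use $|I|\le CN^2$.
\end{proof}

\section{Proofs of Theorems \ref{thm:bulk} and \ref{thm:edge}}\label{sec:univ}

In this section $L=\lfloor N^{1/4}\rfloor$, and we apply Section \ref{sec:replace} with $\tau=1/1000$. A $\tau$-admissible table is $\tau'$-admissible for every $\tau'\in(\tau,1)$. At the edge we replace every entry, gaining a small factor from the low density of particles. In the bulk we replace only $L$ rows.

\subsection{Proof of Theorem \ref{thm:edge}}
We use the following result. It is due to Johansson \cite{Jo} for $r=1$. For general $r$ it follows from \cite[Theorem 1.1]{DNV}, since \eqref{eq:meixner} is the law of the RSK shape of a geometric table.

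\begin{theorem}\label{thm:meixner}
Under \eqref{eq:meixner} with $M=\lfloor\gamma N\rfloor$, the vector $\bigl((\lambda_j-u_+N)/(\varsigma N^{1/3})\bigr)_{j\le r}$ converges in distribution to $(\mathfrak a_j)_{j\le r}$.
\end{theorem}

Put $x_j=\lfloor u_+N+\varsigma y_jN^{1/3}\rfloor-j+1$. For $m\in\Z$, let $F_m$ be the indicator that $H_\lambda(x_j+m)<j$ for all $j\le r$. Then $F_0$ is the indicator of the event in Theorem \ref{thm:edge}, and
\[F^-\le F_0\le F^+,\qquad\text{where }F^\pm=\frac1L\sum_{m=1}^LF_{\pm m}.\]
If $\lambda\in\cN_{F_m}$, then some particle $\lambda_i-i$ lies within distance $4$ of some $x_j+m$. By Lemma \ref{lem:slow}, the number of particles within distance $2L$ of $x_j$ is at most $CL\,|\arg(1+t(x_j+\i L))|$.

We have $R(u_+)>0$, and $|R(u)-R(u_+)|\le C|u-u_+|^{1/2}$ near $u_+$. Theorem \ref{thm:local} with exponent $1/5$ therefore bounds this argument by $CN^{-1/25}$ with overwhelming probability. For every $\tau$-admissible table we obtain
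\[\frac1L\sum_{|m|\le L}\P(\lambda\in\cN_{F_m})\le CN^{-1/25}.\]
By Proposition \ref{prop:comm} and the Cauchy--Schwarz inequality, $F^\pm$ satisfy the hypothesis of Lemma \ref{lem:replace} with $\Theta=CN^{5\tau-1/50}$.

Take $I$ to be the set of all entries. Since $B^3\Theta\to0$, the difference between $\bP_T(F^\pm)$ and the mean of $F^\pm$ under \eqref{eq:meixner} tends to zero in $L^1$. Because $L=o(N^{1/3})$ and the law of $(\mathfrak a_j)_{j\le r}$ has a continuous distribution function, Theorem \ref{thm:meixner} shows that both means tend to $\operatorname{Prob}(\mathfrak a_j\le y_j\text{ for }j\le r)$. \qed

\subsection{Proof of Theorem \ref{thm:bulk}}
Call an integer-valued function on a square in $\Z^2$ a \emph{tiling height function} if its increments along $(1,0)$, $(0,1)$ and $(1,1)$ lie in $\{0,1\}$. We use the following special case of the main theorem of \cite{Ag}.

\begin{theorem}[Aggarwal]\label{thm:agg}
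Let $\rho,\rho'>0$ with $\rho+\rho'<1$. Let $h_L$ be uniformly distributed among the tiling height functions on $[-L,L]^2$ with prescribed boundary values. Suppose that these values equal $\rho y+\rho'n+o(L)$ at $(y,n)$, uniformly, up to an additive constant. Then the set $\{y:h_L(y+1,0)-h_L(y,0)=1\}$ converges as $L\to\infty$, in finite-dimensional distributions, to the discrete sine process of density $\rho$.
\end{theorem}

To see that this is a special case, note that such functions encode the lozenge tilings of the square with some unit triangles attached along its sides. By concavity of the entropy, affine boundary data have an affine limit shape. The local limit given by \cite{Ag} is then the ergodic Gibbs measure of slope $(\rho,\rho')$, whose restriction to a line is the discrete sine process \cite{OR}.

\emph{Step 1: replacing $L$ rows.} The indicator of the event in Theorem \ref{thm:bulk} is
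\[F=\prod_{y\in Y}\bigl(H_\lambda(x_N+y)-H_\lambda(x_N+y+1)\bigr).\]
By Proposition \ref{prop:comm}, Lemma \ref{lem:replace} applies with $\Theta=2N^{5\tau}$. Let $I$ consist of the last $L$ rows. The resulting error is $O(N^{6\tau-3/8})$. So it suffices to find the limit of $\E[\bP_{T'}(F)\mid T]$.

\emph{Step 2: a Gibbs property.} Append $L$ more independent geometric rows to $T'$. Let $\lambda^{(n)}$ be the type for $\rmU(n)$, for $N-L\le n\le N+L$. These types commute, and $\lambda^{(n)}$ is also the type for $\rmU(M)$ of the first $n$ rows. The pair $(\lambda^{(n)},\lambda^{(n-1)})$ has the law of $(\lambda,\mu)$ for the admissible table formed by those rows.

Condition on $T$, and let $T_0$ be its first $N-L$ rows. The averaged state of the other $2L$ rows is $(1-q)^{2LM}q^{\deg}$. This state and all the type projections are invariant under $\rmU(M)$. We may therefore average $|T_0\rangle\langle T_0|$ over $\rmU(M)$ without changing the joint law of the types. By Pieri's rule, an interlacing chain from $\lambda^{(N-L)}=\kappa$ to $\lambda^{(N+L)}=\kappa'$ then has probability
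\[\bP_{T_0}(\kappa)\,(1-q)^{2LM}q^{|\kappa'|-|\kappa|}\,\frac{\dim V_M^{\kappa'}}{\dim V_M^\kappa}.\]
This depends only on the two ends of the chain.

The relation $\mu\prec\lambda$ is equivalent to $H_\mu(x)\le H_\lambda(x)\le H_\mu(x+1)+1$ for all integers $x$. Hence interlacing says exactly that
\[h(y,n)=H_{\lambda^{(N+n)}}(x_N-y)\]
is a tiling height function. Given $T$ and the values of $h$ on the boundary of $[-L,L]^2$, the function $h$ is thus uniformly distributed inside the square.

\emph{Step 3: the slope.} Let $R_0=R(\xi+\i0)$, which has negative imaginary part. Put $\rho=\rho(\xi)$ and
\[\rho'=\frac1\pi\bigl(\arg(1+R_0)-\arg R_0\bigr).\]
Then $\rho,\rho'>0$ and $\rho+\rho'=-\frac1\pi\arg R_0<1$. Note also that $\xi+1>u_-+1=(\sqrt{\sigma\gamma}-\sqrt{1+\sigma})^2\ge0$.

Apply Theorem \ref{thm:local} with exponent $1/9$ at every level, and recall that $U_{\lambda/\mu}=(1+t)/((z+N)g)$. With overwhelming probability, uniformly in the level and in $z=x+\i N^{1/8}$ with $|x-x_N|\le L$,
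\[1+t(z)=1+R_0+o(1),\qquad U_{\lambda/\mu}(z)=\frac{1+R_0}{(\xi+1)R_0}+o(1).\]
By Lemma \ref{lem:slow}, the Poisson integrals of $\chi$ and $\chi'$ at these points are $\rho+o(1)$ and $\rho'+o(1)$.

Integrate the first relation in $x$ and sum the second over the levels. This evaluates the Poisson smoothings in $y$, at scale $N^{1/8}$, of the horizontal and vertical differences of $h$. Each such difference is $O(L)$, and changes by $O(1+|y'|)$ under a horizontal shift by $y'$. Smoothing therefore alters it by $O(N^{1/8}\log N)=o(L)$. We conclude that, with probability tending to one,
\[h(y,n)-h(0,0)=\rho y+\rho'n+o(L)\quad\text{uniformly on }[-L,L]^2,\]
with a deterministic bound on the error.

Theorem \ref{thm:agg} holds for every sequence of boundary values satisfying such a bound, and so it holds uniformly over them. By Step 2, the conditional mean of $F(\lambda^{(N)})$ given $T$ and the boundary values converges in $L^1$ to the determinant in Theorem \ref{thm:bulk}. Averaging over the boundary values and using Step 1 completes the proof. \qed

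\appendix
\section{Example: The Product of All Matrix Entries}\label{sec:example}

The table of all ones is admissible with $\sigma=1$, and its measure can be written with symmetric group characters. Let $n=NM$. Let $\mathsf R,\mathsf C\subset S_n$ be the groups that preserve each row and each column, respectively, of an $N\times M$ array of cells.

Embed the degree $n$ part of $\cF$ in $(\C^N)^{\otimes n}\otimes(\C^M)^{\otimes n}$. Then $|T\rangle=n!^{-1/2}\sum_{\pi\in S_n}\pi e\otimes\pi e'$, where $e$ and $e'$ are the basis tensors listing the row and the column of each cell. Their stabilizers are $\mathsf R$ and $\mathsf C$. By Schur--Weyl duality, $\Pi_\lambda=\frac{f^\lambda}{n!}\sum_\pi\chi^\lambda(\pi)\,\pi\otimes1$, where $\chi^\lambda$ is the irreducible character and $f^\lambda$ is its dimension. Hence
\[\bP_T(\lambda)=\frac{f^\lambda}{(NM)!}\sum_{\alpha\in\mathsf R,\ \beta\in\mathsf C}\chi^\lambda(\alpha\beta).\]
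For $N=M=2$, this gives probability $2/3$ to $(4)$ and $1/3$ to $(2,2)$.

For $N=M\to\infty$, Theorem \ref{thm:bulk} gives discrete sine statistics with density
\[\rho(\xi)=\frac1\pi\arccos\frac{3\xi+2}{2\sqrt2\,(\xi+1)},\qquad|\xi-2|<2\sqrt2.\]
Theorem \ref{thm:edge} shows that
\[\frac{\lambda_1-(2+2\sqrt2)N}{2^{1/6}(1+\sqrt2)^{4/3}N^{1/3}}\]
converges to the GUE Tracy--Widom distribution. By contrast, the RSK shape of the same table is deterministic, with first row $2N-1$.

\end{document}
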